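\documentclass[12pt, reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{url}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\title[The orbits of $n+\omega(n)$]{The merging of the orbits of $n+\omega(n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\allowdisplaybreaks

\begin{document}

\maketitle

\begin{abstract}
Write $\omega(n)$ for the number of distinct primes dividing $n$. We prove that any two orbits of the map
\begin{align*}
n\longmapsto n+\omega(n)
\end{align*}
on the integers $n\geq 2$ eventually coincide. This confirms a conjecture of Erd\H{o}s from 1979.
\end{abstract}

\section{Introduction}

For a positive integer $n$, write $\sigma(n)$ for the sum of its divisors, $\tau(n)$ for the number of its divisors, and $\omega(n)$ for the number of distinct primes dividing it. Each of the maps
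\begin{align*}
n\mapsto \sigma(n), \qquad n\mapsto n+\tau(n), \qquad n\mapsto n+\omega(n)
\end{align*}
sends every integer $n\geq 2$ to a larger one. For each of them it has been asked whether iteration produces essentially one sequence, in the sense that any two orbits agree once finitely many terms are dropped from each\footnote{These questions are discussed at \url{https://www.erdosproblems.com/412}, \url{https://www.erdosproblems.com/414}, and \url{https://www.erdosproblems.com/413}, respectively.} (see \cite[Problem 4]{Erdos1979} and \cite[pp. 81--82]{EG1980}). The question is attributed to van Wijngaarden for the first map and to Spiro for the second. Both of these remain open; see \cite{Li2026} for recent work on the second. The third map was proposed by Erd\H{o}s, and it is the subject of this paper.

Put $f(n)=n+\omega(n)$, and let $f^j$ be the $j$th iterate of $f$. The \emph{orbit} of $m$ is the sequence $m,f(m),f^2(m),\ldots$. We leave aside the fixed point $1$. The orbit of $2$ begins
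\begin{align*}
2,\ 3,\ 4,\ 5,\ 6,\ 8,\ 9,\ 10,\ 12,\ 14,\ 16,\ 17,\ 18,\ 20,\ \ldots,
\end{align*}
and the orbits of $7$, $11$, $13$ and $15$ join it after one step.

\begin{conjecture}[Erd\H{o}s]\label{conj:merge}
For any integers $m,n\geq 2$ there are integers $i,j\geq 0$ such that $f^i(m)=f^j(n)$.
\end{conjecture}

Erd\H{o}s suggested approaching this through \emph{barriers}, which are integers $n$ such that $f(m)\leq n$ for all $m<n$ (see also \cite[Problem B8]{Guy2004}). No orbit can jump over a barrier, so Conjecture \ref{conj:merge} would follow if there were infinitely many of them. However, if $n>3$ is a barrier then $n-1$ is a prime power and $\omega(n-2)\leq 2$, and producing infinitely many barriers appears to be about as hard as producing infinitely many Sophie Germain primes \cite[Section 1.2]{TT2025}.

Approximate barriers have recently been found by sieve methods. Tao and Ter\"av\"ainen \cite{TT2025} showed that there are infinitely many $n$ with $\omega(n+k)\ll k$ for all $k\geq 1$. Refining their argument, Lau \cite[Theorem 1.3]{Lau2026} showed that there are infinitely many $n$ with $\omega(n-k)\ll \log k$ for all $1<k<n$. For such an $n$, every orbit starting below $n$ contains one of $n,n-1,\ldots,n-k_0$, where $k_0$ is an absolute constant. It follows that there are only finitely many essentially different orbits. To our knowledge this is the strongest previous result towards Conjecture \ref{conj:merge}.

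We prove the conjecture, with a bound for the point at which the orbits meet.

\begin{theorem}\label{thm:main}
Fix $\theta\in(0,1)$, and let $x$ be sufficiently large in terms of $\theta$. Then there is an integer $z$ with
\begin{align*}
x<z\leq x+x\exp\left(-(\log x)^\theta\right)
\end{align*}
that lies in the orbit of every integer $m$ with $2\leq m\leq x$.
\end{theorem}

Conjecture \ref{conj:merge} follows on taking $x$ large and at least $\max(m,n)$. The proof is unconditional and elementary. It does not produce barriers. It also relies on the fact that $\omega$ is not completely additive, so it does not apply when prime factors are counted with multiplicity.

Several ingredients come from earlier work. Erd\H{o}s \cite{Erdos1948} introduced the plan of controlling an arithmetic function at the nearest shifts of $n$ by congruences, and bounding it at the other shifts on average; versions for $\omega$ appear in work of Pratt \cite{Pratt2024} and in \cite{TT2025}. Heath-Brown \cite{HB1984}, building on work of Spiro, divided a single integer by different factors so as to place it in many pairs of consecutive integers, and Schlage-Puchta \cite{SP2003} adapted this to $\omega$. Tao and Ter\"av\"ainen \cite{TT2025} use dilated blocks of integers that share values of $\omega$ in their proof that $\sum_{n}\omega(n)2^{-n}$ is irrational. Our blocks are made to overlap by means of the small unions of arithmetic progressions constructed by Green and Ruzsa \cite[Section 5]{GR2019}, and we pass from these progressions to congruences much as in \cite[Section 4]{GR2019}.

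Throughout, $\theta$ is fixed and $x$ is sufficiently large. The symbols $O(\cdot)$, $o(\cdot)$, $\ll$ and $\gg$ refer to the limit $x\to\infty$, and may depend on $\theta$ but on nothing else. The letter $p$ denotes a prime, $(m,q)$ is a greatest common divisor, and $|\mathcal{A}|$ is the cardinality of a finite set $\mathcal{A}$. We write $\omega_q(m)$ for the number of primes that divide $m$ but not $q$. Thus
\begin{align}\label{eq:split}
\omega(m)=\omega((m,q))+\omega_q(m),
\end{align}
and $\omega_q(dm)=\omega_q(m)$ whenever $d\mid q$.

\section{Proof of Theorem \ref{thm:main}}

We shall find a sequence of short blocks of integers such that every orbit starting below $x$ visits each block in turn, and all these orbits have met by the time they reach the last one. Proposition \ref{prop:main} makes this precise. Define
\begin{align}\label{eq:parameters}
L=\lfloor \log\log x\rfloor,\qquad r=\lfloor L^{2/3}\rfloor,\qquad t=\lfloor L^{3/4}\rfloor,\qquad Y=\exp\left((\log x)^\theta\right).
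\end{align}
Let $P$ be the product of the first $\lceil 20\log L\rceil$ odd primes, and put
\begin{align*}
T=2L^3P,\qquad H=L^2TP^t.
\end{align*}
Chebyshev's estimates give $\log P\ll(\log L)^2$, so
\begin{align}\label{eq:size of H}
\log H\ll L^{3/4}(\log L)^2, \qquad\text{and hence}\qquad H=(\log x)^{o(1)}.
\end{align}
The blocks will be translates of the sets
\begin{align*}
I_b=\{bT+1,\ldots,bT+3L\}\qquad(0\leq b\leq t+1),
\end{align*}
which are disjoint and contained in $[1,H]$. We write $I=I_0\cup I_1\cup\cdots\cup I_t$, so that $|I|=3L(t+1)\ll L^{7/4}$.

\begin{proposition}\label{prop:main}
For large $x$ there is an integer $n$ with $x\leq n\leq x+x/Y-H$ and the following properties.
\begin{enumerate}
\item\label{item1} We have $f(m)\leq n+3L$ for all $2\leq m\leq n$.
\item\label{item2} The map $f$ sends $n+I_0$ into $n+I_1$.
\item\label{item3} The iterate $f^t$ is constant on $n+I_1$, and its value lies in $n+I_{t+1}$.
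\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main} assuming Proposition \ref{prop:main}]
Let $z$ be the value in part \eqref{item3}. Then $x<z\leq n+H\leq x+x/Y$. If $2\leq m\leq x$, then the orbit of $m$ is strictly increasing and has a last term not exceeding $n$. The next term lies in $n+I_0$ by part \eqref{item1}, and the one after that lies in $n+I_1$ by part \eqref{item2}. After $t$ further steps the orbit is at $z$.
\end{proof}

The integer $n$ will be selected from a family of candidates, all of which are linear functions of one variable $N$. The next lemma provides a family in which at least half of the candidates satisfy parts \eqref{item2} and \eqref{item3} as soon as certain prime factor counts are close to their normal order.

\begin{lemma}\label{lem:family}
For large $x$ there exist integers $Q\geq 1$ and $N_0$, a nonempty finite set $E$, and integers $d_e\geq 1$ and $s_e$ for $e\in E$, such that
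\begin{align}\label{eq:family sizes}
Q\leq x^{1/10},\quad \omega(Q)\leq H,\quad d_e^2\mid Q,\quad \max(d_e,|s_e|)\leq Y^3,\quad \frac{d_e}{d_{e'}}\leq 1+\frac{1}{2Y}
\end{align}
for all $e,e'\in E$, and such that the following hold for every integer $N\geq x$ with $N\equiv N_0\pmod{Q}$.
\begin{enumerate}
\item[(a)] For each $e\in E$, the number $n_e=(N+s_e)/d_e$ is an integer, and $(n_e-j,Q)=1$ for $0\leq j\leq H$.
\item[(b)] There is a set $E(N)\subseteq E$ with $|E(N)|\geq |E|/2$ such that, if $e\in E(N)$ and
\begin{align}\label{eq:normal}
|\omega_Q(n_e+i)-L|\leq r\qquad\text{for all } i\in I,
\end{align}
then $n=n_e$ satisfies parts \eqref{item2} and \eqref{item3} of Proposition \ref{prop:main}.
\end{enumerate}
\end{lemma}

To verify \eqref{eq:normal} we use a moment bound of a standard kind (compare \cite{GS2007}). We include the proof, since we need uniformity in the modulus.

\begin{lemma}\label{lem:moment}
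Let $Z$ be a large integer. Let $a$ and $q$ be integers such that $1\leq q\leq Z^3$, and $1\leq a+qv\leq Z^3$ for $1\leq v\leq Z$. Then
\begin{align*}
\frac{1}{Z}\sum_{1\leq v\leq Z}\left(\omega_q(a+qv)-\log\log Z\right)^{12}\ll(\log\log Z)^6,
\end{align*}
with an absolute implied constant.
\end{lemma}

\begin{proof}
Put $\lambda=\log\log Z$, and let $\mathcal{P}$ be the set of primes $p\leq Z^{1/24}$ with $p\nmid q$. Treating the primes below and above $\log Z$ separately gives $\sum_{p\mid q}1/p\ll\log\lambda$, so $\sum_{p\in\mathcal{P}}1/p=\lambda+O(\log\lambda)$ by Mertens' theorem. The integer $a+qv$ has at most $72$ prime factors exceeding $Z^{1/24}$. Therefore
\begin{align*}
\omega_q(a+qv)-\lambda=\sum_{p\in\mathcal{P}}X_p(v)+O(\log\lambda),\qquad\text{where } X_p(v)=\mathbf{1}_{p\mid a+qv}-\frac1p,
\end{align*}
and it is enough to bound the twelfth moment of the sum over $\mathcal{P}$.

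For $p_1,\ldots,p_{12}\in\mathcal{P}$, the function $X_{p_1}\cdots X_{p_{12}}$ is bounded by $1$ and has a period at most $Z^{1/2}$. Its average over $1\leq v\leq Z$ thus differs from its average over a period by $O(Z^{-1/2})$. There are at most $Z^{1/2}$ tuples, so these errors total $O(1)$. By the Chinese remainder theorem, the average over a period is zero if some prime occurs exactly once in the tuple. Otherwise the tuple contains at most six distinct primes, and the absolute value of the average is at most the product of their reciprocals. The sum of all these averages is $\ll(1+\sum_{p\in\mathcal{P}}1/p)^6\ll\lambda^6$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main} assuming Lemma \ref{lem:family}]
Let $d=\max_{e\in E}d_e$ and $Z=\lfloor x^{1/2}\rfloor$. Let $N_1$ be the least integer with $N_1\geq dx+Y^3$ and $N_1\equiv N_0\pmod{Q}$. We take $N=N_1+Qv$, with $v$ chosen uniformly at random from $\{1,\ldots,Z\}$. By \eqref{eq:family sizes}, for every $e\in E$ we have
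\begin{align*}
x\leq n_e\leq\frac{d}{d_e}x+2Y^3+Q(Z+1)\leq x+\frac{x}{2Y}+x^{2/3}\leq x+\frac{x}{Y}-H.
\end{align*}

Fix $e\in E$ and an integer $i$ with $|i|\leq 2\log x$. By \eqref{eq:size of H}, this range of $i$ includes all $|i|\leq H$. As a function of $v$, the integer $n_e+i$ runs through an arithmetic progression of common difference $Q/d_e$. Since $d_e^2\mid Q$, this difference has the same prime factors as $Q$. Also $\log\log Z=L+O(1)$, so Lemma \ref{lem:moment} and Markov's inequality give
\begin{align}\label{eq:tail}
\mathbb{P}\left(|\omega_Q(n_e+i)-L|>y\right)\ll L^6y^{-12}\qquad(y>0).
\end{align}
In particular, \eqref{eq:normal} fails with probability $\ll|I|L^6r^{-12}\ll L^{-1/4}$.

Next consider the condition
\begin{align}\label{eq:left}
\omega(n_e-j)\leq 3L+j\qquad\text{for all } 0\leq j\leq 2\log x.
\end{align}
If $j\leq H$, then $\omega(n_e-j)=\omega_Q(n_e-j)$ by part (a) of Lemma \ref{lem:family}. If $j>H$, then $\omega(n_e-j)\leq\omega_Q(n_e-j)+H$, because $\omega(Q)\leq H$. We apply \eqref{eq:tail} with $y=2L+j$ in the first case and with $y=2L+j-H$ in the second. It follows that \eqref{eq:left} fails with probability
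\begin{align*}
\ll\sum_{k\geq 0}\frac{L^6}{(2L+k)^{12}}\ll L^{-5}.
\end{align*}

The expected number of $e\in E$ for which \eqref{eq:normal} or \eqref{eq:left} fails is therefore $o(|E|)$. Choose $N$ for which this number is less than $|E|/2$. Then some $e\in E(N)$ satisfies both conditions, and we put $n=n_e$. Parts \eqref{item2} and \eqref{item3} hold by Lemma \ref{lem:family}. For part \eqref{item1}, write $m=n-j$. If $j\leq 2\log x$, then $f(m)\leq n+3L$ by \eqref{eq:left}. If $j>2\log x$, then $\omega(m)\leq\log(2x)/\log 2<j$, so $f(m)<n$.
\end{proof}

It remains to construct the family in Lemma \ref{lem:family}.

\section{Proof of Lemma \ref{lem:family}}

We first outline the construction. In \eqref{eq:split}, the term $\omega((n_e+i,Q))$ can be prescribed by congruences. We use it to aim each point of $n_e+I_b$ at the start of $n_e+I_{b+1}$, and then add a random offset between $1$ and $4r$. If the terms $\omega_Q(n_e+i)$ were fixed before the offsets were drawn, two orbits would meet with probability $\gg 1/r$ at each step. Since $t$ is much larger than $r\log L$, all the orbits would then be likely to merge within $t$ steps.

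The difficulty is that the terms $\omega_Q(n_e+i)$ depend on $N$, which is chosen after the offsets, and we know nothing about them beyond \eqref{eq:normal}. We must therefore allow for every possible set of values. This becomes feasible when different candidates share the same values. We have $d_e(n_e+i)=N+s_e+id_e$, so $\omega_Q(n_e+i)$ depends only on $N$ and the integer $s_e+id_e$. We arrange that the progressions $s_e+id_e$ overlap so heavily on $I_1\cup\cdots\cup I_t$ that they contain only $O(|E|/L)$ integers in all. The offsets, on the other hand, can be set separately for each candidate: a second factor of a prime $p\mid d_e$ in $N+s_e+id_e$ changes $\omega(n_e+i)$, but does not change $\omega$ for the other candidates that share this integer. A union bound then handles all possible values at once.

Overlaps force extra prime factors into $n_e+i$. For this reason the blocks are placed far apart, and the progressions are kept disjoint on $I_0$ and to its left.

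\subsection{Constructing overlapping progressions}

For $0\leq k<P$, let $\rho(k)$ be the least nonnegative residue of $k^2$ modulo $P$. For an integer $j$, define
\begin{align*}
\psi_j(k)=\rho(k)+jk\qquad(0\leq k<P).
\end{align*}
The first assertion of the following lemma is the construction of Green and Ruzsa \cite[Section 5]{GR2019}.

\begin{lemma}\label{lem:squares}
If $1\leq j\leq 3L$, then $\psi_j$ takes at most $L^{-6}P$ values. If $|j|\geq P$, then $\psi_j$ is injective.
\end{lemma}

\begin{proof}
For each prime $p\mid P$ we have $4\psi_j(k)\equiv(2k+j)^2-j^2\pmod{p}$. Since $p$ is odd, the values of $\psi_j$ lie in at most $(p+1)/2\leq 2p/3$ classes modulo $p$. Hence they lie in at most $(2/3)^{20\log L}P\leq L^{-8}P$ classes modulo $P$. If $1\leq j\leq 3L$, they also lie in $[0,(3L+1)P)$, so their number is at most $(3L+1)L^{-8}P\leq L^{-6}P$. The second assertion holds because $|\rho(k)-\rho(k')|<P$ for all $k,k'$.
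\end{proof}

We take one copy of this construction for each of $I_1,\ldots,I_t$. Let $\mathcal{B}=\{0,\ldots,P-1\}^t$ and $B=10HP$. For $e=(e_1,\ldots,e_t)\in\mathcal{B}$ and $i\in\mathbb{Z}$, put
\begin{align*}
\Lambda_e(i)=\sum_{b=1}^t\psi_{i-bT}(e_b)B^{b-1},\qquad D_e=\sum_{b=1}^te_bB^{b-1}.
\end{align*}
Then $\Lambda_e(i)=\Lambda_e(0)+iD_e$, and the integers $D_e$ are distinct and nonnegative. For $|i|\leq H$ we have $|\psi_{i-bT}(e_b)|\leq 3HP<B/2$. Thus, in this range,
\begin{align}\label{eq:digits}
\Lambda_e(i)=\Lambda_{e'}(i)\quad\Longleftrightarrow\quad\psi_{i-bT}(e_b)=\psi_{i-bT}(e'_b)\ \text{ for all } 1\leq b\leq t.
\end{align}
By \eqref{eq:size of H}, we also have
\begin{align}\label{eq:size of lines}
\max(D_e,|\Lambda_e(i)|)\leq B^t\leq\exp(L^2)\qquad(|i|\leq H).
\end{align}

\begin{lemma}\label{lem:lines}
If $-H\leq i\leq 3L$, then the map $e\mapsto\Lambda_e(i)$ is injective on $\mathcal{B}$. If $i\in I_1\cup\cdots\cup I_t$, then this map takes at most $L^{-6}P^t$ values, and takes each of them at most $P$ times.
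\end{lemma}

\begin{proof}
Note that $T-3L\geq P$. If $i\leq 3L$, then $|i-bT|\geq P$ for every $b\geq 1$, so all the maps in \eqref{eq:digits} are injective by Lemma \ref{lem:squares}. If $i\in I_b$ with $1\leq b\leq t$, then $|i-b'T|\geq P$ for every $b'\neq b$. Hence $\Lambda_e(i)$ determines every coordinate of $e$ except the $b$th. Moreover $1\leq i-bT\leq 3L$, so $\psi_{i-bT}(e_b)$ takes at most $L^{-6}P$ values.
\end{proof}

\subsection{Choosing the integers $d_e$ and $s_e$}

Let $W$ be the product of $(2H+1)!$ and all the nonzero integers of the forms
\begin{align*}
|D_e-D_{e'}|,\qquad|\Lambda_e(i)-\Lambda_{e'}(i)|\qquad(e,e'\in\mathcal{B},\ |i|\leq H).
\end{align*}
There are $O(H^3)$ such integers, so $\log W\ll H^3L^2=(\log x)^{o(1)}$ by \eqref{eq:size of lines} and \eqref{eq:size of H}.

For each triple $(e,i,k)$ with $e\in\mathcal{B}$, $i\in I$ and $1\leq k\leq 4r$, choose a prime $p_{e,i,k}\nmid W$, with distinct primes for distinct triples. Since $4r|I|\ll L^{29/12}$, we have
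\begin{align}\label{eq:number private}
4r|I|\leq L^3/2,
\end{align}
and there are at most $H$ triples. We may therefore take these primes from among the first $\omega(W)+H$ primes. Their product $V$ then satisfies $\log V\leq(\log x)^{o(1)}$. Consequently
\begin{align}\label{eq:small}
HWV\exp(L^2)=Y^{o(1)}.
\end{align}

By the Chinese remainder theorem there is an integer $h_0\in[Y^2,Y^2+V)$ such that $p_{e,i,k}$ divides $1+W(h_0+D_e)$ for every triple $(e,i,k)$. Let $h=h_0+Vv$, where the integer $v\in[1,Y^2]$ will be chosen shortly. Define
\begin{align*}
d_e=1+W(h+D_e),\qquad s_e=W\Lambda_e(0),
\end{align*}
and
\begin{align}\label{eq:def of a}
a_e(i)=s_e+id_e=i(1+Wh)+W\Lambda_e(i).
\end{align}
From \eqref{eq:size of lines} and \eqref{eq:small} we obtain, for all $e,e'\in\mathcal{B}$ and $|i|\leq H$,
\begin{align}\label{eq:sizes of d and a}
d_e\leq Y^3,\qquad|a_e(i)|\leq Y^3,\qquad\frac{d_e}{d_{e'}}\leq 1+\frac{\exp(L^2)}{Y^2}\leq 1+\frac{1}{2Y}.
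\end{align}
In particular $|s_e|=|a_e(0)|\leq Y^3$. Since $a_e(i)\equiv i\pmod{W}$ and $W>2H$, for $|i|,|i'|\leq H$ we have
\begin{align}\label{eq:coincidence}
a_e(i)=a_{e'}(i')\quad\Longleftrightarrow\quad i=i'\ \text{ and }\ \Lambda_e(i)=\Lambda_{e'}(i).
\end{align}

Each $d_e$ is coprime to $W$, so all its prime factors exceed $2H+1$. If $e\neq e'$, then $d_e-d_{e'}=W(D_e-D_{e'})$ divides $W^2$. Hence the $d_e$ are pairwise coprime. It follows that the primes dividing both $d_e$ and $WV$ are exactly the primes $p_{e,i,k}$ with first index $e$, and \eqref{eq:number private} gives
\begin{align*}
\omega(d_e)\leq L^3/2+\omega_{WV}(d_e).
\end{align*}

As $v$ varies, $d_e$ runs through a progression of common difference $WV$. We apply Lemma \ref{lem:moment} with $Z=\lfloor Y^2\rfloor$, noting that $\log\log Z\leq L+1$. For each $e$, the proportion of $v$ with $\omega_{WV}(d_e)>3L$ is $O(L^{-6})$. We may therefore fix $v$ so that $\omega(d_e)\leq L^3$ for at least half of the $e\in\mathcal{B}$. By the pigeonhole principle, there are an integer $\kappa$ with $1\leq\kappa\leq L^3$ and a set $E\subseteq\mathcal{B}$ such that
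\begin{align}\label{eq:size of E}
|E|\geq\frac{P^t}{2L^3},\qquad\omega(d_e)=\kappa\quad\text{for all } e\in E.
\end{align}
This is the set $E$ of Lemma \ref{lem:family}.

\subsection{Imposing the congruences}

Let $\mathcal{A}=\{a_e(i):e\in E,\ i\in I\}$. By \eqref{eq:coincidence}, an element $a\in\mathcal{A}$ determines the index $i$, and hence the $b\in\{0,\ldots,t\}$ with $i\in I_b$. Let $\nu(a)$ be the number of $e\in E$ with $a_e(i)=a$. Lemma \ref{lem:lines} gives $1\leq\nu(a)\leq P$. Define
\begin{align}\label{eq:def of g}
g(a)=(b+1)T-i-(L-r)-(\nu(a)-1)\kappa.
\end{align}
Then $g(a)\leq T$, and $g(a)\geq T-4L-PL^3\geq 0$. In particular,
\begin{align*}
\sum_{a\in\mathcal{A}}g(a)\leq P^t|I|T\leq H/2.
\end{align*}
The interval $(2Y^3,4Y^3]$ contains more than $H$ primes, so we may choose disjoint sets $\mathcal{Q}_a$ of primes in this interval with $|\mathcal{Q}_a|=g(a)$. By \eqref{eq:sizes of d and a}, none of these primes divides any $d_e$. Put
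\begin{align*}
Q=\prod_{e\in E}d_e^2\ \prod_{a\in\mathcal{A}}\ \prod_{p\in\mathcal{Q}_a}p.
\end{align*}
We have $\omega(Q)\leq P^tL^3+H/2\leq H$ and $\log Q\ll H\log Y=(\log x)^{\theta+o(1)}$. Together with \eqref{eq:sizes of d and a}, this proves \eqref{eq:family sizes}.

The residue $N_0$ depends on a collection of \emph{offsets}
\begin{align*}
u_{e,i}\in\{1,\ldots,4r\}\qquad(e\in E,\ i\in I),
\end{align*}
which are arbitrary for now. Nothing chosen so far depends on them. For $e\in E$, take an integer $\gamma_e$ such that, for each prime $p\mid d_e$,
\begin{align*}
\gamma_e\equiv\begin{cases}-i\pmod{p}&\text{if } p=p_{e,i,k}\text{ with } i\in I\text{ and } k\leq u_{e,i},\\ H+1\pmod{p}&\text{otherwise.}\end{cases}
\end{align*}
Then choose $N_0$ to satisfy
\begin{align*}
N_0&\equiv-s_e+\gamma_ed_e\pmod{d_e^2}&&(e\in E),\\
N_0&\equiv-a\pmod{p}&&(a\in\mathcal{A},\ p\in\mathcal{Q}_a).
\end{align*}
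This is possible because the moduli are pairwise coprime.

Let $N\geq x$ with $N\equiv N_0\pmod{Q}$. For each $e\in E$, the number $n_e=(N+s_e)/d_e$ is an integer exceeding $H+1$, it is congruent to $\gamma_e$ modulo $d_e$, and
\begin{align}\label{eq:dilation}
d_e(n_e+i)=N+a_e(i)\qquad(i\in\mathbb{Z}).
\end{align}

\begin{lemma}\label{lem:which primes}
Let $e\in E$ and $|i|\leq H$. A prime $p\mid Q$ divides $n_e+i$ if and only if one of the following mutually exclusive conditions holds:
\begin{enumerate}
\item[(i)] $i\in I$ and $p=p_{e,i,k}$ for some $k\leq u_{e,i}$;
\item[(ii)] $p\mid d_{e'}$ for some $e'\in E$ with $e'\neq e$ and $a_{e'}(i)=a_e(i)$;
\item[(iii)] $i\in I$ and $p\in\mathcal{Q}_{a_e(i)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that $p\mid d_e$. Then $p>2H+1$ and $n_e+i\equiv\gamma_e+i\pmod{p}$. If $p=p_{e,i',k}$ with $k\leq u_{e,i'}$, then $n_e+i\equiv i-i'\pmod{p}$, which vanishes exactly when $i=i'$. Otherwise $n_e+i\equiv H+1+i\pmod{p}$, which is nonzero because $1\leq H+1+i\leq 2H+1$.

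In the remaining cases $p\nmid d_e$, so by \eqref{eq:dilation} we have $p\mid n_e+i$ if and only if $p\mid N+a_e(i)$.

Suppose that $p\mid d_{e'}$ with $e'\neq e$. Then $p\mid N+a_{e'}(i)$ by \eqref{eq:dilation}. Hence $p\mid n_e+i$ if and only if $p$ divides
\begin{align*}
a_e(i)-a_{e'}(i)=W\left(\Lambda_e(i)-\Lambda_{e'}(i)\right).
\end{align*}
If this integer is nonzero then it divides $W^2$, whereas $p\nmid W$. So $p\mid n_e+i$ exactly when $a_e(i)=a_{e'}(i)$.

Finally, suppose that $p\in\mathcal{Q}_a$ with $a\in\mathcal{A}$. Then $p\mid n_e+i$ if and only if $p\mid a_e(i)-a$. Since $|a_e(i)-a|\leq 2Y^3<p$, this happens exactly when $a_e(i)=a$, and then $i\in I$ by \eqref{eq:coincidence}.
\end{proof}

If $-H\leq i\leq 0$, then conditions (i) and (iii) fail because $i\notin I$. Condition (ii) fails by \eqref{eq:coincidence} and Lemma \ref{lem:lines}. This proves part (a) of Lemma \ref{lem:family}, whatever the offsets may be.

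Now let $i\in I_b$ with $0\leq b\leq t$, and write $a=a_e(i)$. By Lemma \ref{lem:which primes}, \eqref{eq:size of E} and \eqref{eq:def of g},
\begin{align*}
\omega((n_e+i,Q))&=u_{e,i}+(\nu(a)-1)\kappa+g(a)\\
&=(b+1)T-i-(L-r)+u_{e,i}.
\end{align*}
Since $d_e\mid Q$, it follows from \eqref{eq:dilation} that
\begin{align}\label{eq:shared}
\omega_Q(n_e+i)=\omega_Q(N+a_e(i)).
\end{align}
Inserting these two identities in \eqref{eq:split}, we arrive at
\begin{align}\label{eq:step}
f(n_e+i)=n_e+(b+1)T+u_{e,i}+\big(\omega_Q(N+a_e(i))-L+r\big)\qquad(i\in I_b).
\end{align}

\subsection{Choosing the offsets}

Let
\begin{align*}
\mathcal{V}=\{a_e(i):e\in E,\ i\in I_1\cup\cdots\cup I_t\}.
\end{align*}
By Lemma \ref{lem:lines}, \eqref{eq:def of a} and \eqref{eq:size of E},
\begin{align}\label{eq:size of V}
|\mathcal{V}|\leq 3Lt\cdot L^{-6}P^t\leq L^{-4}P^t\leq\frac{2|E|}{L}.
\end{align}
A \emph{coloring} is a function $c:\mathcal{V}\to\{0,\ldots,2r\}$. Given a coloring $c$ and $e\in E$, define
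\begin{align*}
F_{e,c}(i)=(b+1)T+u_{e,i}+c(a_e(i))\qquad(i\in I_b,\ 1\leq b\leq t).
\end{align*}
As $6r\leq 3L$, the map $F_{e,c}$ sends $I_b$ into $I_{b+1}$. Its $t$th iterate therefore sends $I_1$ into $I_{t+1}$. We say that $e$ is \emph{merging for $c$} if this iterate is constant on $I_1$.

\begin{lemma}\label{lem:offsets}
The offsets can be chosen so that, for every coloring $c$, at least half of the elements of $E$ are merging for $c$.
\end{lemma}

\begin{proof}
Choose the offsets independently and uniformly from $\{1,\ldots,4r\}$. Fix a coloring $c$ and $e\in E$, and write $F=F_{e,c}$.

Let $i,i'\in I_1$ and $1\leq b\leq t$. Condition on the offsets $u_{e,j}$ with $j\in I_1\cup\cdots\cup I_{b-1}$. These determine the points $j_1=F^{b-1}(i)$ and $j_2=F^{b-1}(i')$ of $I_b$. If $j_1=j_2$, then $F^b(i)=F^b(i')$. If $j_1\neq j_2$, then $F^b(i)=F^b(i')$ exactly when
\begin{align*}
u_{e,j_1}-u_{e,j_2}=c(a_e(j_2))-c(a_e(j_1)).
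\end{align*}
The right side is a fixed integer of absolute value at most $2r$. The two offsets on the left are independent and uniform under the conditioning. The equation therefore holds with probability at least $2r/(4r)^2=1/(8r)$. By induction on $b$,
\begin{align*}
\mathbb{P}\left(F^t(i)\neq F^t(i')\right)\leq\left(1-\frac{1}{8r}\right)^t\leq\exp\left(-\frac{t}{8r}\right).
\end{align*}
Since $t/r\gg L^{1/12}$, the probability that $e$ is not merging for $c$ is at most
\begin{align*}
(3L)^2\exp\left(-\frac{t}{8r}\right)\leq\frac{1}{16}.
\end{align*}

For fixed $c$, these events are independent as $e$ varies, because they depend on disjoint sets of offsets. Summing over subsets of $E$, the probability that more than half of the elements of $E$ are not merging for $c$ is at most
\begin{align*}
2^{|E|}\,16^{-|E|/2}=2^{-|E|}.
\end{align*}
By \eqref{eq:size of V}, the number of colorings is
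\begin{align*}
(2r+1)^{|\mathcal{V}|}\leq\exp\left(\frac{2|E|\log(2r+1)}{L}\right)<2^{|E|}.
\end{align*}
With positive probability, then, the conclusion holds for all colorings simultaneously.
\end{proof}

Fix offsets as in Lemma \ref{lem:offsets}, and let $N_0$ be the corresponding residue. We now prove part (b) of Lemma \ref{lem:family}. Given $N\geq x$ with $N\equiv N_0\pmod{Q}$, define a coloring by
\begin{align*}
c(a)=\begin{cases}\omega_Q(N+a)-L+r&\text{if }|\omega_Q(N+a)-L|\leq r,\\ 0&\text{otherwise.}\end{cases}
\end{align*}
Let $E(N)$ be the set of $e\in E$ that are merging for $c$. Then $|E(N)|\geq|E|/2$.

Suppose that $e\in E(N)$ satisfies \eqref{eq:normal}. By \eqref{eq:shared}, the last term in \eqref{eq:step} lies between $0$ and $2r$ for every $i\in I$. Taking $b=0$ in \eqref{eq:step} shows that $f$ sends $n_e+I_0$ into $n_e+I_1$, which is part \eqref{item2} of Proposition \ref{prop:main}. For $1\leq b\leq t$, equation \eqref{eq:step} becomes
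\begin{align*}
f(n_e+i)=n_e+F_{e,c}(i)\qquad(i\in I_b).
\end{align*}
Since $e$ is merging for $c$, the iterate $f^t$ is constant on $n_e+I_1$, with value in $n_e+I_{t+1}$. This is part \eqref{item3}. The proof of Lemma \ref{lem:family}, and with it the proof of Theorem \ref{thm:main}, is complete. \qed

\end{document}
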